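\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Splitting of Busemann concave spaces]{A short proof of the splitting
theorem for Busemann concave spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kell's theorem that a proper Busemann concave space
containing a line is foliated by parallel lines and is bi-Lipschitz to a
product with $\R$. The translations along the line are defined by a symmetric
relation between two points, so that they are invertible by definition and a
one-sided estimate makes them isometries. We also obtain Kell's Bonnet-Myers
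theorem by comparing midpoints in one triangle.
\end{abstract}

\maketitle

Reversing the inequality in Busemann's definition of non-positive curvature
\cite{Bus55} gives a notion of non-negative curvature that admits all strictly
convex Banach spaces. Kell \cite{Kel19} studied this condition under the name
Busemann concavity and proved a bi-Lipschitz splitting theorem for it. He also
proved a Bonnet-Myers theorem for the corresponding positive curvature bound.
The local structure of such spaces has since been investigated by Han and Yin
\cite{HY25,HY26}, and the condition plays a role in the work of Fujioka and
Tashiro \cite{FT26}. We know of no other proof of either theorem.

The splitting theorem \cite[Theorem 2.14]{Kel19} is reached through five
preparatory statements. These establish an expansion estimate for pairs of
asymptotic rays, glue the rays asymptotic to the two ends of the given line,
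show that the resulting lines are unique and remain asymptotic when shifted,
and deduce that sliding along them is an isometry.

In this note we construct the isometries first, from one proposition about
points. Let $b$ be the Busemann function of one end of the line, and call $x'$
an $a$-translate of $x$ if $d(x,x')\le|a|$ and $b(x')=b(x)+a$. We show that
there is exactly one such point $T_ax$, and that it is the limit of geodesic
contractions of $x$ towards far away points of the line. Concavity then says
that $T_a$ does not decrease distances, while the definition says that $T_{-a}$
is its inverse. So $T_a$ is an isometry, and the parallel lines are the orbits.
No rays have to be compared or glued, and the second Busemann function never
appears.

Two ideas are taken from Kell: to apply concavity at a vertex far out on the
line, and to use the line itself as one of the two geodesics
\cite[Proposition 2.9 and Lemma 2.10]{Kel19}. The final triangle inequality
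with constant $3$ is also his. The growth of $b$ along asymptotes goes back to
Busemann \cite{Bus55}, and translates are modelled on horizontal lifts for
submetries, see \cite{BG00}. No result from these sources is used in the
proofs.

The last subsection, which is independent of the splitting theorem, treats the
Bonnet-Myers theorem. As in \cite{Kel19} it rests on spherical triangles of
perimeter $2\pi$, and as in the proof for Alexandrov spaces
\cite[Section 10.4]{BBI01} it starts from a point near the middle of a long
geodesic. It avoids the approximation of geodesics and the diameter estimate
for distance spheres in \cite[Section 2.5]{Kel19}.

\section{Preliminaries}

All spaces $(X,d)$ are geodesic and \emph{proper}, i.e.\ closed balls are
compact. This is the standing assumption of \cite[Section 1]{Kel19}, and the
proof of the splitting theorem given there needs it to produce asymptotic rays.
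Geodesics are always minimizing.

For $\lambda\in[0,1]$ we call $x'$ a \emph{$\lambda$-point} of the pair $(x,p)$
if
\[
d(x,x')=\lambda\,d(x,p)\qquad\text{and}\qquad d(x',p)=(1-\lambda)\,d(x,p).
\]
These are the points $\alpha(\lambda)$ of the constant speed geodesics
$\alpha:[0,1]\to X$ from $x$ to $p$. A $\frac12$-point is a \emph{midpoint}.

\subsection{Lines and Busemann functions}

Let $\gamma:\R\to X$ be a \emph{line}, i.e.\ an isometric embedding. Since
$d(x,\gamma(s))$ and $|s|$ differ by at most $d(x,\gamma(0))$, we have
\begin{equation}\label{eq:ratio}
d(x,\gamma(s))/|s|\to1\qquad\text{as }|s|\to\infty.
\end{equation}
The function $s\mapsto s-d(x,\gamma(s))$ is non-decreasing and bounded above.
Hence the \emph{Busemann function}
\[
b(x)=\lim_{s\to\infty}\big(s-d(x,\gamma(s))\big)
    =\sup_{s\in\R}\big(s-d(x,\gamma(s))\big)
\]
is finite and $1$-Lipschitz.

We use the following terminology from \cite{Kel19}. A ray starting at $x$ is
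\emph{asymptotic} to $\gamma^{\pm}$ if it is a locally uniform limit of unit
speed geodesics from $x$ to $\gamma(s_n)$ for some sequence $s_n\to\pm\infty$.
A line $\eta$ is \emph{parallel} to $\gamma$ if, for every $r\in\R$ and both
signs, the ray $t\mapsto\eta(r\pm t)$, $t\ge0$, is asymptotic to
$\gamma^{\pm}$.

\section{Busemann concavity}

\begin{defn}[Busemann concave]
The space $(X,d)$ is \emph{Busemann concave} if
\begin{equation}\label{eq:concave}
d(x',y')\ge(1-\lambda)\,d(x,y)
\end{equation}
whenever $x'$ is a $\lambda$-point of $(x,p)$ and $y'$ is a $\lambda$-point of
$(y,p)$.
\end{defn}

\begin{rem*}
Equivalently, $t\mapsto d(\alpha(t),\beta(t))/t$ is non-increasing for all
constant speed geodesics $\alpha,\beta:[0,1]\to X$ with $\alpha(0)=\beta(0)$,
which is the definition used in \cite{HY25}. The arXiv version of \cite{Kel19}
asks that $t\mapsto d(\alpha(t),\beta(t))$ be concave. This implies
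\eqref{eq:concave}, so both readings are covered.
\end{rem*}

Taking $\lambda=\frac12$ and $x'=y'$ in \eqref{eq:concave} we see:
\begin{equation}\label{eq:midpoint}
\text{if $(x,p)$ and $(y,p)$ have a common midpoint, then $x=y$.}
\end{equation}

\subsection{Translates and the splitting theorem}

In this subsection $(X,d)$ is Busemann concave and $\gamma$ is a line in $X$
with Busemann function $b$.

\begin{defn}[Translate]
Let $a\in\R$. A point $x'$ is an \emph{$a$-translate} of $x$ if
\[
d(x,x')\le|a|\qquad\text{and}\qquad b(x')=b(x)+a.
\]
\end{defn}

As $b$ is $1$-Lipschitz, this forces $d(x,x')=|a|$. Two rules are immediate
from the definition:
\begin{itemize}
\item[(i)] $x'$ is an $a$-translate of $x$ iff $x$ is a $(-a)$-translate of
$x'$;
\item[(ii)] if $ac\ge0$, then a $c$-translate of an $a$-translate of $x$ is an
$(a+c)$-translate of $x$.
\end{itemize}

\begin{prop}\label{prop:translate}
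For every $a\in\R$ each $x\in X$ has exactly one $a$-translate $T_ax$. If
$\lambda_n=a/s_n\in(0,1]$ tends to $0$ and $x_n$ is a $\lambda_n$-point of
$(x,\gamma(s_n))$, then $x_n\to T_ax$.
\end{prop}

\begin{proof}
We may assume $a\ne0$. By \eqref{eq:ratio} we have $d(x,x_n)\to|a|$, so $(x_n)$
stays in a compact set. Let $x'$ be the limit of a subsequence. Then
$d(x,x')=|a|$, and therefore $|b(x')-b(x)|\le|a|$. We claim that
$b(x')=b(x)+a$.

If $a>0$, then $s_n\to+\infty$ and
\[
b(x_n)\ge s_n-d(x_n,\gamma(s_n))=s_n-d(x,\gamma(s_n))+d(x,x_n)\to b(x)+a.
\]
Thus $b(x')\ge b(x)+a$, and equality follows.

If $a<0$, fix $t\in\R$. The point $\gamma(t+a-\lambda_nt)$ is a
$\lambda_n$-point of $(\gamma(t),\gamma(s_n))$, so \eqref{eq:concave} gives in
the limit
\[
d(x',\gamma(t+a))\ge d(x,\gamma(t)).
\]
Letting $t\to\infty$ we get $b(x')\le b(x)+a$, and again equality follows.

Hence every accumulation point of $(x_n)$ is an $a$-translate of $x$. In
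particular, translates exist for all $a$. Let $p$ be a $(-a)$-translate of $x$.
By (i) and (ii) any $a$-translate $z$ of $x$ is a $2a$-translate of $p$, so $x$
is a midpoint of $(z,p)$. By \eqref{eq:midpoint} there is only one such $z$.
Consequently the whole sequence $(x_n)$ converges to it.
\end{proof}

This is all the preparation that is needed.

\begin{thm}[Splitting Theorem]\label{thm:splitting}
Let $(X,d)$ be a proper Busemann concave space containing a line $\gamma$. Then
the following hold.
\begin{enumerate}
\item The maps $T_a$, $a\in\R$, form a one-parameter group of isometries.
\item For each $x\in X$ the orbit $t\mapsto T_tx$ is the unique line $\eta$
parallel to $\gamma$ with $\eta(0)=x$.
\item Let $X'=b^{-1}(0)$ and give $X'\times\R$ the product metric
$\tilde d((z,t),(w,s))=d(z,w)+|t-s|$. Then $\Psi(x)=(T_{-b(x)}x,\,b(x))$ is a
bijection from $X$ onto $X'\times\R$ and
\[
d(x,y)\le\tilde d(\Psi(x),\Psi(y))\le3\,d(x,y).
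\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $a\ne0$. Apply \eqref{eq:concave} to $\lambda_n$-points of
$(x,\gamma(s_n))$ and $(y,\gamma(s_n))$ as in
Proposition~\ref{prop:translate}. In the limit
\[
d(T_ax,T_ay)\ge d(x,y).
\]
By (i) the map $T_{-a}$ is the inverse of $T_a$. It satisfies the same
inequality, so $T_a$ is an isometry. Rule (ii) gives $T_cT_a=T_{a+c}$ for
$ac\ge0$, and composing with inverses gives it for all $a$ and $c$.

(2) By the group law $d(T_sx,T_tx)=|s-t|$, so orbits are lines. Let $\sigma_n$
be any unit speed geodesics from $x$ to $\gamma(s_n)$, where $s_n\to\pm\infty$.
For $t>0$ the $(t/|s_n|)$-point on $\sigma_n$ converges to $T_{\pm t}x$ by
Proposition~\ref{prop:translate}, and its distance to $\sigma_n(t)$ tends to
$0$ by \eqref{eq:ratio}. So $\sigma_n(t)\to T_{\pm t}x$, locally uniformly in
$t$ because the $\sigma_n$ are $1$-Lipschitz. Thus $t\mapsto T_{\pm t}x$ is the
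one and only ray from $x$ asymptotic to $\gamma^{\pm}$. A line $\eta$ is
therefore parallel to $\gamma$ iff $\eta(r+t)=T_t\eta(r)$ for all $r,t\in\R$,
that is, iff it is the orbit of $\eta(0)$.

(3) The inverse of $\Psi$ is $(z,t)\mapsto T_tz$. Put $\delta=b(x)-b(y)$. Since
$T_{b(x)}$ is an isometry,
\[
\tilde d(\Psi(x),\Psi(y))=d(x,T_\delta y)+|\delta|.
\]
As $d(y,T_\delta y)=|\delta|\le d(x,y)$, the right hand side lies between
$d(x,y)$ and $d(x,y)+2|\delta|\le3\,d(x,y)$.
\end{proof}

\begin{rem*}
The question whether $b$ is affine, or at least has convex level sets, is
raised in \cite[Section 2.2]{Kel19}. Neither needs to hold. For $c>0$ take
$\R^2$ with the strictly convex norm $\sqrt{u^2+v^2}+c|v|$ and let
$\gamma(t)=(t,0)$. Then $b(u,v)=u-c|v|$. For $x=(0,0)$ and $y=(0,1)$ we find
\[
\frac{\tilde d(\Psi(x),\Psi(y))}{d(x,y)}=\frac{\sqrt{1+c^2}+2c}{1+c}\to3
\qquad\text{as }c\to\infty,
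\]
so the constant $3$ is optimal for the map $\Psi$.
\end{rem*}

\subsection{The Bonnet-Myers theorem}

Following \cite[Section 2.5]{Kel19}, the space $X$ has \emph{Busemann curvature
bounded below by $1$} if the following holds for every geodesic triangle that
has a comparison triangle in the unit sphere $S^2$, perimeter $2\pi$ included:
the $\lambda$-points on two sides issuing from a common vertex are at least as
far apart as the corresponding points in $S^2$. We use this only for midpoints
and for triangles with all sides shorter than $\pi$, whose comparison triangles
are unique up to isometry.

Such a space is non-branching. Indeed, let unit speed geodesics $\alpha,\beta$
agree on $[0,r]$, where $r>0$, and let both continue beyond $r$. For small
$\delta>0$ the triangle with vertices $\alpha(r-\delta)$, $\alpha(r+\delta)$,
$\beta(r+\delta)$ has two sides of length $2\delta$ with the same midpoint. The
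same is then true of its comparison triangle, which forces
$\alpha(r+\delta)=\beta(r+\delta)$. So $\alpha$ and $\beta$ agree wherever both
are defined.

As in \cite{Kel19}, we say that $X$ is \emph{not $1$-dimensional} if for every
unit speed geodesic $\alpha:[0,L]\to X$ with $L>0$ there are points arbitrarily
close to $\alpha(L)$ which lie in the ball of radius $L$ about $\alpha(0)$ but
not on $\alpha$.

\begin{thm}[Bonnet-Myers Theorem]
If $(X,d)$ has Busemann curvature bounded below by $1$ and is not
$1$-dimensional, then its diameter is at most $\pi$.
\end{thm}

\begin{proof}
Otherwise there is a unit speed geodesic $\gamma:[-L,L]\to X$ with
$L>\frac\pi2$. Put $m=\gamma(0)$. The assumption applied to $\gamma|_{[-L,0]}$
gives a point $y\notin\gamma([-L,0])$ with $d(\gamma(-L),y)\le L$ and
$\epsilon=d(y,m)<\frac\pi3$. In particular, $y$ is not on $\gamma$.

Let $P(s)$ be the perimeter of the triangle with vertices $\gamma(-s)$,
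$\gamma(s)$, $y$. Then $P(0)=2\epsilon<2\pi$. Moreover $P(\frac\pi2)>2\pi$,
since otherwise $y$ would lie on a geodesic from $\gamma(-\frac\pi2)$ to
$\gamma(\frac\pi2)$. Preceded by $\gamma|_{[-L,-\pi/2]}$, this would be a
geodesic branching off $\gamma$. Hence $P(s)=2\pi$ for some
$s\in(0,\frac\pi2)$. From $P(s)\le4s+2\epsilon$ we get $s>\frac\pi3>\epsilon$.

The sides of this triangle have length $2s$ or at most $s+\epsilon$, so all are
shorter than $\pi$. The comparison triangle is therefore a great circle, and
its two sides at any vertex point in opposite directions. Let
$\ell=d(\gamma(-s),y)$ and let $u$ be a midpoint of $(\gamma(-s),y)$. The
points corresponding to $m$ and $u$ have distance $s+\frac\ell2<\pi$. Thus
\[
s+\tfrac\ell2\le d(m,u)\le d(m,y)+d(y,u)=\epsilon+\tfrac\ell2,
\]
which contradicts $s>\epsilon$.
\end{proof}

\end{document}
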